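\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{teor}{Theorem}
\newtheorem{lemma}[teor]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Rn}{{\mathbb R}^n}
\newcommand{\ep}{\epsilon}
\newcommand{\om}{\omega}
\newcommand{\G}{\mathcal G}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{\bf Estimates for the maximal singular integral without parity and with sharp smoothness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mateu, Orobitg, P\'erez and Verdera characterized the odd $C^\infty$ homogeneous kernels for which the maximal singular integral $T^*f$ is controlled by $Tf$, either in $L^2(\Rn)$ or pointwise through $M^2(Tf)$. We characterize both estimates, and also the pointwise estimate by $M(Tf)$, for kernels with no parity. For $n\ge3$ the $L^2$ and pointwise estimates are then no longer equivalent. We also determine how much smoothness is needed. Let $\nu$ be the largest order of vanishing on the sphere of the greatest common divisor of the spherical harmonics of the kernel. The algebraic condition implies the pointwise estimate for kernels in $H^s$ with $s>\nu+(n-1)/2$, and the $L^2$ estimate for H\"older kernels in $C^s$ with $s>\nu-1$. Neither exponent can be lowered. In particular, for $n\geq 3$ the known characterizations fail in every class $C^k$.
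\end{abstract}

\section{Introduction: the model examples}

Let $n\ge2$ and let $S$ be the unit sphere of $\Rn$, with surface measure $\sigma$. Throughout, $\Omega\neq0$ is a bounded real function on $S$ with zero integral, and $K(x)=\Omega(x/|x|)|x|^{-n}$. For $f\in L^2(\Rn)$ put
$$
T^\ep f(x)=\int_{|y|>\ep}f(x-y)K(y)\,dy,\qquad Tf=\lim_{\ep\to0}T^\ep f,\qquad T^*f=\sup_{\ep>0}|T^\ep f| .
$$
For regular kernels Cotlar's inequality bounds $T^*f$ by $M(Tf)+Mf$, where $M$ is the Hardy--Littlewood maximal operator. We ask when $Tf$ alone is enough, that is, when one of the inequalities
\begin{align}
\|T^*f\|_2&\le C\,\|Tf\|_2, \label{L2}\\
T^*f&\le C\,M(Tf), \label{M1}\\
T^*f&\le C\,M^2(Tf) \label{M2}
\end{align}
holds for all $f\in L^2(\Rn)$. Here $M^2=M\circ M$, and pointwise inequalities are meant almost everywhere.

The problem goes back to Mateu and Verdera \cite{MV}. For even $C^\infty$ kernels, Mateu, Orobitg and Verdera \cite{MOV} showed that \eqref{L2} and \eqref{M1} are both equivalent to a factorization $T=R\circ U$. In it $U$ is invertible, and $R$ is a higher order Riesz transform whose polynomial divides all the spherical harmonics of $\Omega$. The main theorem of Mateu, Orobitg, P\'erez and Verdera \cite{MOPV} says the same for odd $C^\infty$ kernels, with \eqref{M2} in place of \eqref{M1}. See \cite{V} for a survey. Bosch-Cam\'os, Mateu and Orobitg \cite{BMO} added to both lists the estimate
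\begin{equation}\label{Lpw}
\|T^*f\|_{L^p(w)}\le C\,\|Tf\|_{L^p(w)},\qquad 1<p<\infty,\quad w\in A_p .
\end{equation}
More recent work concerns dimension-free constants for the Riesz transforms themselves; see \cite{KK} and the references there.

These characterizations assume parity and infinite differentiability. At the end of \cite{MOV} it is asked whether some class $C^k$ would do. The closest work we know is the thesis \cite{B}. As we recall its summary, it obtains a fixed finite order of differentiability in the plane and, for $n\ge3$, a finite order depending on the degree of a polynomial attached to the kernel. We have not compared its exponents with ours.

Two examples in $\R^3$ show what happens when the hypotheses are dropped. The first is
\begin{equation}\label{ex1}
\Omega(x)=x_1+x_2x_3 ,
\end{equation}
which is analytic but has no parity. The second is
\begin{equation}\label{ex2}
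\Omega(x)=\re(x_1+ix_2)^\nu\,\bigl(1+\lambda(x_1^2+x_2^2)^{-1/4}\bigr),\qquad \lambda\ne0\ \text{small},
\end{equation}
which has the parity of $\nu$ and is of class $C^{\nu-1/2}$. We will see that both kernels satisfy \eqref{L2} and that neither satisfies \eqref{M2}. The first purpose of this paper is to find the characterizations that hold without parity. The second is to find the smoothness they require.

\section{Main results}

Expand $\Omega=\sum_{j\ge1}P_j$ on $S$, with $P_j$ a homogeneous harmonic polynomial of degree $j$. With $\hat f(\xi)=\int f(x)e^{-ix\cdot\xi}dx$, the multiplier $m$ of $T$ is homogeneous of degree $0$, and on $S$
$$
m=\sum_{j\ge1}\gamma_jP_j,\qquad \gamma_j=i^{-j}\pi^{n/2}\frac{\Gamma(j/2)}{\Gamma((n+j)/2)} .
$$
Let $P$ be the greatest common divisor of the $P_j$ in $\R[x_1,\dots,x_n]$, and write $P_j=PQ_j$. The polynomial $P$ is homogeneous and may be constant. The \emph{order} of the kernel is the largest order of vanishing $\nu$ of $P$ at a point of $S$. It does not exceed the degree $j_0$ of the first non-zero $P_j$. In the plane $\nu\le1$, because $P_{j_0}$ has simple zeros on the circle. We write $C^s$ and $H^s$ for the H\"older and $L^2$ Sobolev spaces on $S$.

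\subsection{The pointwise estimates}

\begin{teor}\label{T1}
Let $\Omega\in H^s$ with $s>\nu+\frac{n-1}2$. No parity is assumed. The following are equivalent.
\begin{enumerate}
\item[(i)] The pointwise estimate \eqref{M2} holds.
\item[(ii)] The estimate \eqref{Lpw} holds for $p=2$ and $w=|x|^{-a}$, for some $a\in(n-1,n)$.
\item[(iii)] On $S$ one has $m=P\mu$, where $\mu$ is continuous and has no zeros.
\end{enumerate}
Moreover, \eqref{M1} holds if and only if (iii) holds and $\Omega\,\im m\equiv0$ on $S$.

The implications (i)$\Rightarrow$(ii)$\Rightarrow$(iii) are true for every bounded $\Omega$.
\end{teor}

Since (i) gives \eqref{Lpw} for all $p$ and $w$, the single weight in (ii) decides all of them. Condition (iii) says that $T$ is the operator with multiplier $P(\xi/|\xi|)$ composed with an invertible one.

\subsection{The $L^2$ estimate}

\begin{teor}\label{T2}
a) Let $\Omega\in C^s$ with $s>0$ and $s>\nu-1$. Then (iii) implies \eqref{L2}. Conversely, if $T$ is odd or even, or if $n=2$, then \eqref{Lpw} for a single $p$ and a single $w$ implies (iii). For odd or even $T$ one then has $P=P_{j_0}$, up to a constant factor.

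b) Let $\Omega\in C^\infty$. Then \eqref{L2} holds if and only if, for every $j$,
\begin{equation}\label{dom}
|P_j(\om)|\le C_j\,|m(\om)|,\qquad \om\in S .
\end{equation}
\end{teor}

By Hilbert's basis theorem, \eqref{dom} amounts to finitely many inequalities.

\subsection{Sharpness}

\begin{teor}\label{T3}
Let $n\ge3$ and $\nu\ge1$, or $n=2$ and $\nu=1$. There are kernels of order $\nu$, with the parity of $\nu$, which satisfy (iii) and behave as follows.

a) Given $s<\nu+\frac{n-1}2$ and $0<s'<\nu$, there is one in $H^s\cap C^{s'}$ for which \eqref{L2} holds, but $T^*f\le CM^k(Tf)$ fails for every iterate $M^k$.

b) Given $0<s<\nu-1$, there is one in $C^s$ for which \eqref{L2} fails.
\end{teor}

{\bf Remark 1.} For odd or even $C^\infty$ kernels, Theorems \ref{T1} and \ref{T2} give back the characterizations of \cite{MOPV} and \cite{MOV}. By Theorem \ref{T3}, when $n\ge3$ neither characterization extends to any class $C^k$. So the question in \cite{MOV} has a negative answer. In the plane, with or without parity, \eqref{L2} is equivalent to (iii) for every H\"older continuous kernel, and to \eqref{M2} for kernels in $H^s$, $s>3/2$.

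{\bf Remark 2.} The numbers $\gamma_j$ are real for even $j$ and imaginary for odd $j$. Hence the sum of an odd and an even higher order Riesz transform always satisfies \eqref{dom}, and so \eqref{L2}. For \eqref{ex1} we have $P=1$ and $m(0,1,0)=0$, so (iii) fails. Thus, without parity, the validity of \eqref{Lpw} depends on the weight.

{\bf Remark 3.} The condition $\Omega\im m\equiv0$ is automatic for even kernels. It is incompatible with (iii) for odd kernels, so no odd kernel in Theorem \ref{T1} satisfies \eqref{M1}. However, evenness is not necessary for \eqref{M1}. Section \ref{seven} gives a $C^\infty$ example.

{\bf Remark 4.} We do not treat the endpoint values of $s$. In the H\"older scale, the critical exponent for \eqref{M2} is only located between $\nu$ and $\nu+(n-1)/2$. For kernels without parity and $n\ge3$, we do not characterize \eqref{Lpw} for a general single pair $(p,w)$. For smooth kernels it lies between \eqref{dom} and (iii).

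\medskip
As in \cite{MV,MOV,MOPV}, the pointwise estimates come from writing $T^\ep f$ as an average of $Tf$. We construct the averaging kernel in Section \ref{spoint} by a Mellin transform, a device used for maximal functions in \cite{CM}. This avoids the reduction to polynomial kernels and the combinatorial identities of \cite{MOV,MOPV}. Section \ref{sL2} proves the $L^2$ estimates. Section \ref{snec} proves the necessary conditions, starting from the Taylor expansion in the radial frequency introduced in \cite{MOV}. Section \ref{sfail} contains the counterexamples.

\section{Some preliminaries}

We use freely the Funk--Hecke formula, Bernstein's inequality and Littlewood--Paley theory on the sphere \cite{DX}.

\subsection{The multiplier of the truncations}

We recall from \cite[Ch.~II]{St} that
\begin{equation}\label{mform}
m(\om)=\int_S\Omega(\theta)\Bigl(\log\frac1{|\theta\cdot\om|}-\frac{i\pi}2\sgn(\theta\cdot\om)\Bigr)d\sigma(\theta).
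\end{equation}
So $m$ is continuous on $S$ and $m(-\om)=\overline{m(\om)}$. The multiplier of $T^\ep$ is $m^1(\ep\xi)$, where $m^1$ is bounded and tends to $0$ along every ray. For $r>0$ we have $m^1(r\om)=m(\om)-h(r,\om)$, with
\begin{equation}\label{hF}
h(r,\om)=\int_0^rF(t,\om)\frac{dt}t,\qquad F(t,\om)=\int_S\Omega(\theta)e^{-it\theta\cdot\om}d\sigma(\theta).
\end{equation}
The function $h(\cdot,\om)$ is entire of exponential type at most $1$. It vanishes at $0$, and $h(-r,\om)=\overline{h(r,\om)}$ for real $r$. Its $k$-th derivative at $0$ is $k^{-1}(-i)^k\int_S\Omega(\theta)(\theta\cdot\om)^kd\sigma(\theta)$. By the Funk--Hecke formula, as functions on $S$,
\begin{equation}\label{span}
\operatorname{span}\{\partial_r^jh(0,\cdot):1\le j\le k\}=\operatorname{span}\{P_j:1\le j\le k\},\qquad k\ge1 .
\end{equation}

We also need the integrals over caps,
$$
W(t,\om)=\int_{\theta\cdot\om>t}\Omega(\theta)\,d\sigma(\theta),
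$$
which vanish for $|t|\ge1$. Integrating by parts in \eqref{hF} and \eqref{mform} gives
\begin{equation}\label{hW}
h(r,\om)=\int W(t,\om)\frac{e^{-irt}-1}t\,dt,\qquad m(\om)=-i\pi W(0,\om)-p.v.\!\int W(t,\om)\frac{dt}t .
\end{equation}
Again by Funk--Hecke,
\begin{equation}\label{Wexp}
W(t,\om)=\sum_j\lambda_j(t)P_j(\om),\qquad |\lambda_j(t)-\lambda_j(t')|\le C|t-t'|^{1/2}.
\end{equation}
Indeed, for $|t|\le1$, $\lambda_j(t)=c_n\int_t^1p_j(u)(1-u^2)^{(n-3)/2}du$, where $p_j$ is a Gegenbauer polynomial with $|p_j|\le1$.

\subsection{Division on the sphere}

\begin{lemma}\label{div}
Let $q=2$ or $q=\infty$. Every polynomial $G$ of degree at most $N$, $N\ge1$, satisfies $\|G\|_{L^q(S)}\le CN^\nu\|PG\|_{L^q(S)}$.
\end{lemma}

\begin{proof}
Let $D$ be a cap of small radius $r$. Take normal coordinates at its center and rescale them to the unit ball. Then $P$ differs by $O(r^{\nu+1})$ from a polynomial of degree at most $\nu$ and norm at least $cr^\nu$. By compactness the constants do not depend on the center. Hence $|P|\ge c'r^\nu$ on a subset $E\subset D$ with $\sigma(E)\ge\sigma(D)/2$. Poincar\'e's inequality gives
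$$
\|G\|_{L^q(D)}\le C\|G\|_{L^q(E)}+Cr\|\nabla_SG\|_{L^q(D)} .
$$
Cover $S$ by such caps with bounded overlap and apply Bernstein's inequality. We get $\|G\|_q\le Cr^{-\nu}\|PG\|_q+CrN\|G\|_q$. Take $r$ to be a small multiple of $1/N$.
\end{proof}

Let $\mathcal V$ be the space of functions in $L^2(S)$ of the form $G=\sum c_jP_j$, with $c_j\in\mathbb C$. Put $G_k=\sum_{2^k\le j<2^{k+1}}c_jP_j$. Then $G_k/P$ is a polynomial of degree less than $2^{k+1}$, and $\|G_k/P\|_2\le C2^{k\nu}\|G_k\|_2$. It has no component in the dyadic blocks of index greater than $k$. Young's inequality for sequences therefore yields
\begin{equation}\label{divS}
\|G/P\|_{H^t}\le C_t\|G\|_{H^{t+\nu}},\qquad G\in\mathcal V,\quad t>0 .
\end{equation}

The next lemma is used only for Theorem \ref{T2} b).

\begin{lemma}\label{mal}
Suppose that $P_1,\dots,P_N$ generate the same polynomial ideal as all the $P_j$. Then there are constants $C$ and $L$ such that, for all $j$,
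$$
|P_j|\le Cj^L\|P_j\|_2\,(|P_1|+\dots+|P_N|)\quad\text{on } S .
$$
\end{lemma}

\begin{proof}
Malgrange's theorem \cite[Ch.~VI]{Ma} states that, for an open set $\mathcal O\subset\Rn$, an ideal of $C^\infty(\mathcal O)$ generated by finitely many real analytic functions is closed. Take $\mathcal O=\Rn\setminus\{0\}$ and the generators $P_1,\dots,P_N$. By the open mapping theorem there are an integer $k$ and a compact set $X$ with $S\subset X\subset\mathcal O$ such that every $G$ in the ideal satisfies $|G|\le C\|G\|_{C^k(X)}\sum_{i\le N}|P_i|$ on $S$. Apply this to $G=P_j(x)/|x|^j$, whose $C^k(X)$ norm is at most $Cj^{k+n}\|P_j\|_2$.
\end{proof}

We need two more facts. First, the $Q_j$ have no common factor, so their common zero set $Z\subset\Rn$ has dimension at most $n-2$. Thus $Z$ does not disconnect any connected open set, and in the plane $Z\subset\{0\}$. The second fact is due to Brelot and Choquet \cite{BC}.

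\begin{lemma}\label{bc}
If a non-zero homogeneous harmonic polynomial factors as $Y=Y_1Y_2$, with real factors and $Y_2\ge0$, then $Y_2$ is constant.
\end{lemma}

\begin{proof}
We have $\int_SYY_1=\int_SY_1^2Y_2>0$, while $Y$ is orthogonal to all polynomials of lower degree.
\end{proof}

\subsection{Maximal operators}

H\"older's inequality for the pair $\exp L$, $L\log L$, together with $M_{L\log L}\approx M^2$ (see \cite[Section 3.2]{MOPV}), gives
\begin{equation}\label{llogl}
\int_{\Rn}\log^+\frac1{||y|-1|}\;|g(x-\ep y)|\,dy\le CM^2g(x).
\end{equation}
For $q>1$, the Coifman--Rochberg theorem gives $M^kg\le C_{k,q}M(|g|^q)^{1/q}$.

If $\hat f\in L^1\cap L^2$, then $T^1f$, $Tf$ and $M^k(Tf)$ are uniformly continuous. An almost everywhere inequality between them can therefore be evaluated at the origin.

\section{Proof of the sufficient condition: the pointwise estimates}\label{spoint}

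Assume (iii) and $\Omega\in H^s$, $s>\nu+(n-1)/2$. Fix $0<c<1/4$ such that
$$
\alpha:=s-\nu-2c>(n-1)/2 .
$$
Since $|\gamma_j|\simeq j^{-n/2}$, \eqref{divS} shows that $\mu\in H^{s-\nu+n/2}$. A Sobolev space on $S$ of order greater than $(n-1)/2$ contains the reciprocals of its zero-free elements. Its elements are also pointwise multipliers of the Sobolev spaces of smaller non-negative order. Hence
\begin{equation}\label{divm}
\|G/m\|_{H^t}\le C\|G\|_{H^{t+\nu}},\qquad G\in\mathcal V,\quad 0<t\le s-\nu+n/2 .
\end{equation}

Let $\G_z$ be the operator that multiplies spherical harmonics of degree $j\ge0$ by
$$
\gamma_j(z)=i^{-j}\pi^{n/2}2^z\,\frac{\Gamma((j+z)/2)}{\Gamma((j+n-z)/2)} .
$$
For $0<\re z<n/2$ and $G\in L^2(S)$ one has \cite[Ch.~III, \S3]{St}
\begin{equation}\label{boch}
\bigl(G(x/|x|)\,|x|^{z-n}\bigr)^\wedge(\xi)=(\G_zG)(\xi/|\xi|)\,|\xi|^{-z}.
\end{equation}
Write $z=\kappa+i\tau$ with $|\kappa|<2c$, and put $\rho=n/2-\kappa\in(0,n)$. Stirling's formula gives
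\begin{equation}\label{stir}
|\gamma_j(z)|\simeq(1+j+|\tau|)^{-\rho}\qquad\text{if } j\ge1\text{ or }|\tau|\ge1 .
\end{equation}
The function $1/\gamma_0$ is holomorphic in this strip and vanishes at $z=0$. We may thus define
$$
B(z)=\G_z^{-1}\Bigl(\frac{\G_z\Omega}{m}\Bigr).
$$

\begin{lemma}\label{LB}
The function $B$ is bounded and holomorphic in $|\kappa|<2c$, with values in $C(S)$, and $B(0)=0$. The functions $B_\pm(\theta)=\Omega(\theta)/m(\pm\theta)$ extend continuously to $S$, and for some $\delta>0$
$$
\|B(z)-B_\pm\|_\infty\le C|\tau|^{-\delta},\qquad \pm\tau\ge1 .
$$
\end{lemma}

\begin{proof}
We have $\G_z\Omega\in\mathcal V$ and $\alpha+\rho\le s-\nu+n/2$. By \eqref{stir} and \eqref{divm},
\begin{align*}
\|B(z)\|_{H^\alpha}&\le C(1+|\tau|)^\rho\|\G_z\Omega/m\|_{H^\alpha}+C\|\G_z\Omega/m\|_{H^{\alpha+\rho}}\\
&\le C(1+|\tau|)^\rho\|\G_z\Omega\|_{H^{\alpha+\nu}}+C\|\G_z\Omega\|_{H^{\alpha+\nu+\rho}}\le C\|\Omega\|_{H^s}.
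\end{align*}
Each spherical harmonic component of $B(z)$ is holomorphic in $z$. So $B$ is holomorphic with values in $H^\alpha\subset C(S)$. Since $\G_0\Omega=m$, we get $B(0)=\G_0^{-1}1=0$.

Now let $\pm\tau\ge1$. Put $\tilde\gamma_j=\gamma_j(z)/\gamma_0(z)$ and $\tilde\G_z=\G_z/\gamma_0(z)$. The asymptotic formula $\Gamma(u+\frac12)/\Gamma(u)=u^{1/2}(1+O(1/|u|))$ gives $\tilde\gamma_1=\pm1+O(1/|\tau|)$. Also
$$
\frac{\tilde\gamma_{j+2}}{\tilde\gamma_j}=\frac{z+j}{z-j-n}.
$$
Consequently both $\tilde\gamma_j$ and $1/\tilde\gamma_j$ equal $(\pm1)^j+O(j^2/|\tau|)$ when $j^2\le|\tau|$. For all $j$, \eqref{stir} gives $|\tilde\gamma_j|\le C$ and $|1/\tilde\gamma_j|\le C(1+j)^n$. Therefore, for all $j$,
$$
|\tilde\gamma_j-(\pm1)^j|\le Cj^{2c}|\tau|^{-c},\qquad |1/\tilde\gamma_j-(\pm1)^j|\le C(1+j)^{n+2}|\tau|^{-1}.
$$
Let $JG(\theta)=G(\pm\theta)$. Then $J\Omega\in\mathcal V$, so $B_\pm=J(J\Omega/m)\in H^\alpha$ by \eqref{divm}. Write
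$$
B(z)-B_\pm=(\tilde\G_z^{-1}-J)\Bigl(\frac{\tilde\G_z\Omega}m\Bigr)+J\Bigl(\frac{\tilde\G_z\Omega-J\Omega}m\Bigr).
$$
By \eqref{divm}, the first term is $O(|\tau|^{-1})$ in $H^{-n-2}$ and the second is $O(|\tau|^{-c})$ in $H^\alpha$. Their sum is bounded in $H^\alpha$. By interpolation it is $O(|\tau|^{-\delta})$ in some $H^{\alpha'}$ with $\alpha'>(n-1)/2$.
\end{proof}

For $t>0$, $t\ne1$, and $\theta\in S$, define
\begin{equation}\label{bdef}
b(t\theta)=\lim_{A\to\infty}\frac1{2\pi i}\int_{\kappa-iA}^{\kappa+iA}t^{z-n}B(z)(\theta)\,\frac{dz}z,\qquad \kappa=c\ \text{ or }\ \kappa=-c .
\end{equation}
On either line, Lemma \ref{LB} shows that $B(z)/z$ differs from $\chi_{\{|\tau|>1\}}B_{\sgn\tau}/(i\tau)$ by an integrable $C(S)$-valued function of $\tau$. For $u\ne0$ we have
$$
\int_1^\infty e^{iu\tau}\frac{d\tau}\tau=\log^+\frac1{|u|}+O(1),
$$
and the partial integrals are $O(1+\log^+(1/|u|))$. So the limits in \eqref{bdef} exist. The two limits agree by Cauchy's theorem, because $B(z)/z$ has no pole at $0$. Using $\kappa=c$ for $t<1$ and $\kappa=-c$ for $t>1$, we obtain
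\begin{equation}\label{bsize}
b(t\theta)=\Lambda(\theta)\log^+\frac1{|t-1|}\;\chi_{\{t>1/2\}}+O\bigl(\min(t^{c-n},t^{-c-n})\bigr),\qquad \Lambda=\frac{B_+-B_-}{2\pi i}.
\end{equation}
In particular $b\in L^1(\Rn)$.

Take $\kappa=c$. By dominated convergence, the limit \eqref{bdef} also holds in the sense of tempered distributions. If $B(z)$ is replaced by $\Omega$, the same integral converges in the same way to $K\chi_{\{|x|>1\}}$. Hence \eqref{boch} gives
$$
\hat b(r\om)=\frac1{2\pi i}\int_{\re z=c}r^{-z}\,\frac{\G_z\Omega}m(\om)\,\frac{dz}z,\qquad
m^1(r\om)=\frac1{2\pi i}\int_{\re z=c}r^{-z}\,\G_z\Omega(\om)\,\frac{dz}z .
$$
Both integrals converge absolutely in $C(S)$, by \eqref{stir} and \eqref{divm}. Thus $m^1=m\hat b$, which means that
$$
T^\ep f=b_\ep*Tf,\qquad b_\ep(x)=\ep^{-n}b(x/\ep).
$$
The error term in \eqref{bsize} has an integrable radially decreasing majorant. With \eqref{llogl} we conclude that
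$$
T^*f\le CM(Tf)+C\|\Lambda\|_\infty M^2(Tf).
$$
This even holds at every point, since mollifications of $b$ obey the same upper bound and $T^\ep f$ is continuous. We have proved that (iii) implies (i).

Finally, $m(-\theta)=\overline{m(\theta)}$, and $m\ne0$ on a dense set. Therefore
\begin{equation}\label{Lam}
\Lambda\equiv0\iff\Omega\,\im m\equiv0,
\end{equation}
and in that case we have proved \eqref{M1}.

\section{Proof of the sufficient condition: the $L^2$ estimate}\label{sL2}

We begin with a variant of a classical square function argument (compare \cite{RdF}).

\begin{lemma}\label{sq}
Let $A(r,\om)$ be measurable and of class $C^1$ in $r\ge0$, with $A(0,\om)=0$. Suppose that, for some $\delta>0$, some function $A_\infty(\om)$ and all $r$ and $\om$,
$$
|A_\infty|+|\partial_rA|\le1,\qquad\int_1^\infty\bigl(|A-A_\infty|^2+|\partial_rA|^2\bigr)r^\delta\,dr\le1 .
$$
Then the maximal operator associated with the multipliers $A(\ep|\xi|,\xi/|\xi|)$, $\ep>0$, has norm at most $C_\delta$ on $L^2(\Rn)$.
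\end{lemma}

\begin{proof}
The part $A_\infty(\om)(1-e^{-r})$ is handled by the Poisson maximal function. Split the remainder smoothly into pieces $A_k$ supported where $r\simeq2^k$, $k\in\mathbb Z$. Put
$$
I_k=\sup_\om\int|A_k|^2\frac{dr}r,\qquad I_k'=\sup_\om\int|r\partial_rA_k|^2\frac{dr}r .
$$
Use the inequality $\sup_\ep|u(\ep)|^2\le2\int_0^\infty|u|\,|\ep u'|\,d\ep/\ep$, then Cauchy--Schwarz and Plancherel. The maximal operator of $A_k$ is seen to have norm at most $\sqrt2\,(I_kI_k')^{1/4}$. For $k\le0$ we have $I_k+I_k'\le C4^k$. For $k>0$ we have $I_k\le C2^{-k(1+\delta)}$ and $I_k'\le C2^{k(1-\delta)}$. The norms are therefore summable.
\end{proof}

\begin{lemma}\label{crit}
If $|W(t,\om)-W(t',\om)|\le C|t-t'|^\delta|m(\om)|$ for some $\delta\in(0,1)$ and all $t,t',\om$, then \eqref{L2} holds.
\end{lemma}

\begin{proof}
Write $W=vm$, where $v(t,\om)$ is of class $C^\delta$ in $t$, uniformly in $\om$, and vanishes for $|t|\ge1$. For a function $u(t,\om)$ put $A[u](r,\om)=\int u(t,\om)(e^{-irt}-1)\,dt/t$. By \eqref{hW}, $Tf-T^\ep f$ is the result of applying the multiplier $A[v](\ep|\xi|,\xi/|\xi|)$ to $Tf$.

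Take $\eta\in C_c^\infty(-2,2)$ equal to $1$ on $[-1,1]$. Omitting $\om$, we have
$$
v(t)=v(0)\eta(t)+\sum_{l\ge0}v_l(2^lt),\qquad v_l(t)=\bigl(v(2^{-l}t)-v(0)\bigr)\bigl(\eta(t)-\eta(2t)\bigr),
$$
and so
$$
A[v](r)=v(0)A[\eta](r)+\sum_{l\ge0}A[v_l](2^{-l}r).
$$
Lemma \ref{sq} applies to the first term, because $\partial_rA[\eta]=-i\hat\eta$ is a Schwartz function. The function $v_l$ is supported in $1/2\le|t|\le2$ and has $C^\delta$ norm $O(2^{-l\delta})$. So $v_l$ and $v_l/t$ have norm $O(2^{-l\delta})$ in $H^{\delta/2}(\R)$. Moreover
$$
A[v_l]=\widehat{v_l/t}-\int v_l\frac{dt}t,\qquad \partial_rA[v_l]=-i\widehat{v_l}.
$$
By Lemma \ref{sq} the corresponding maximal operator has norm $O(2^{-l\delta})$. The dilation by $2^{-l}$ does not change this operator, and we can sum in $l$.
\end{proof}

\begin{lemma}\label{hold}
Let $\Omega\in C^s$ with $s>0$ and $s>\nu-1$. Then $W/P$ extends continuously to $\R\times S$ and is H\"older continuous in $t$, uniformly in $\om$. Also, $\mu=m/P$ extends continuously to $S$.
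\end{lemma}

\begin{proof}
Take a smooth Littlewood--Paley decomposition $\Omega=\sum_{k\ge0}\Omega_k$, where $\Omega_k$ is a combination of the $P_j$ with $2^{k-1}\le j\le2^{k+1}$. Then
$$
\|\Omega_k\|_\infty\le C2^{-ks},\qquad\|\nabla_S\Delta_S^{-1}\Omega_k\|_\infty\le C2^{-k(s+1)}.
$$
Let $W_k$ be the cap integrals of $\Omega_k$. The divergence theorem gives $|W_k|\le C2^{-k(s+1)}$. The zone between two caps has measure $O(|t-t'|^{1/2})$. Hence, for $0<\delta\le1/2$,
$$
|W_k(t,\om)-W_k(t',\om)|\le C2^{-ks}\min(2^{-k},|t-t'|^{1/2})\le C2^{-k(s+1-2\delta)}|t-t'|^\delta .
$$
By \eqref{Wexp}, the function of $\om$ inside the absolute value is a combination of the $P_j$ with $j\le2^{k+1}$. By Lemma \ref{div}, dividing it by $P$ costs at most a factor $C2^{k\nu}$ in the supremum norm. Choose $\delta$ with $s+1-2\delta>\nu$ and sum in $k$. The assertion on $\mu$ follows from \eqref{hW}.
\end{proof}

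Under (iii) we have $|P|\le C|m|$. So Lemmas \ref{hold} and \ref{crit} prove the first assertion of Theorem \ref{T2} a).

Suppose next that $\Omega\in C^\infty$ satisfies \eqref{dom}. Lemma \ref{mal} gives $|P_j|\le Cj^L\|P_j\|_2|m|$, and $\sum j^L\|P_j\|_2<\infty$. By \eqref{Wexp}, Lemma \ref{crit} applies with $\delta=1/2$. This proves the sufficiency in Theorem \ref{T2} b).

\section{Proof of the necessary conditions}\label{snec}

\subsection{The basic inequality}

\begin{lemma}\label{basic}
Let $\Omega$ be bounded, and suppose that \eqref{Lpw} holds for one $p$ and one $w$. Then \eqref{dom} holds, and
\begin{equation}\label{hm}
|h(r,\om)|\le C\,|m(\om)|\,e^{|\im r|},\qquad r\in\mathbb C,\quad\om\in S .
\end{equation}
\end{lemma}

\begin{proof}
As in \cite{BMO}, we test on wave packets. Fix $\xi\ne0$ and a smooth function $\phi$ supported in the unit ball, with $\phi=1$ for $|x|\le1/2$. Put $f_R(x)=e^{i\xi\cdot x}\phi(x/R)$. Let $e_R$ denote either $Tf_R-m(\xi)f_R$ or $T^1f_R-m^1(\xi)f_R$.

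Both multipliers are bounded, and continuous at $\xi$. Hence $\|e_R\|_\infty\to0$ as $R\to\infty$. The size of the kernel gives $|e_R(x)|\le C(R/|x|)^n$ for $|x|>2R$. Thus, for $0<\vartheta<1$,
$$
|e_R|\le C\|e_R\|_\infty^\vartheta\,\bigl(M\chi_{\{|x|<R/2\}}\bigr)^{1-\vartheta}.
$$
Choose $\vartheta$ so small that $p(1-\vartheta)>1$ and $w\in A_{p(1-\vartheta)}$. Then $\|e_R\|_{L^p(w)}=o(\|f_R\|_{L^p(w)})$, and \eqref{Lpw} yields $|m^1(\xi)|\le C|m(\xi)|$.

This is \eqref{hm} for $r>0$, and by conjugation for all real $r$. The Phragm\'en--Lindel\"of theorem extends it to complex $r$. Cauchy's estimates and \eqref{span} now give \eqref{dom}.
\end{proof}

The proof of Theorem \ref{T2} b) is complete.

\subsection{End of the proof of Theorem \ref{T2} a)}

By Lemma \ref{hold}, $\mu=m/P$ is continuous. By \eqref{dom}, $|Q_j|\le C_j|\mu|$ on $S$. So $\mu$ can vanish only on $Z$. If $n=2$, then $Z\cap S$ is empty and (iii) follows.

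Let $T$ be odd or even. Then $i^{j_0}\mu$ is real. Since $Z$ does not disconnect $\Rn\setminus\{0\}$, this function does not change sign. Hence
$$
\int_SmP\,d\sigma=\int_S\mu P^2\,d\sigma\ne0 .
$$
But $m$ is orthogonal to all polynomials of degree less than $j_0$. So $\deg P=j_0$, and $Q_{j_0}$ is a non-zero constant. Thus $Z$ is empty and (iii) holds. \qed

\subsection{End of the proof of Theorem \ref{T1}}

Clearly (i) implies (ii), because $|x|^{-a}\in A_2$. Assume (ii), with $\Omega$ merely bounded. By \eqref{dom}, the open set $S'=\{\om\in S:m(\om)\ne0\}$ has full measure. By \eqref{hm}, the entire functions
$$
E_\om(r)=h(r,\om)/m(\om),\qquad\om\in S',
$$
form a normal family, and $\beta(r\om)=m^1(r\om)/m(\om)=1-E_\om(r)$ is bounded.

\emph{Step 1: equicontinuity.} Given a Schwartz function $g$, define $f_k$ by $\hat f_k=\chi_{\{|m|>1/k\}}\,\hat g/m$. Then
\begin{equation}\label{appr}
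Tf_k\to g,\qquad T^\ep f_k\to\bigl(\beta(\ep\,\cdot)\hat g\bigr)^\vee,
\end{equation}
both uniformly and in $L^2$, and hence in $L^2(|x|^{-a})$. So the multipliers $\beta(\ep\,\cdot)$ are bounded on $L^2(|x|^{-a})$, uniformly in $\ep$. By duality their conjugates are uniformly bounded on $L^2(|x|^a)$. Consequently, for each $\psi\in C_c^\infty(0,\infty)$, the functions $\beta(\ep\xi)\psi(|\xi|)$ are bounded in $H^{a/2}(\Rn)$.

Radial integration over a compact interval of $(0,\infty)$ maps $H^t(\Rn)$ to $H^t(S)$ for all $t\ge0$. This is clear for integers $t$ and follows in general by interpolation. Therefore the functions
$$
\Psi_\ep(\om)=\int\beta(\ep r\om)\psi(r)\,dr
$$
are bounded in $H^{a/2}(S)$. They are continuous on $S'$, and $a/2>(n-1)/2$. So they satisfy a H\"older condition on $S'$ that is uniform in $\ep$.

\emph{Step 2: one harmonic dominates locally.} Fix $\om_0\in S$ and let $\om\to\om_0$ in $S'$. By Step 1 with $\ep=1$, the integrals $\int E_\om\psi$ converge for every $\psi$. Any two limits of the normal family thus agree on $(0,\infty)$. Hence $E_\om$ converges locally uniformly to an entire function $E$.

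Now fix $\psi$ with $\int\psi=1$. As $\ep\to\infty$, $\Psi_\ep\to0$ at each point of $S'$, and hence uniformly, by equicontinuity. For large $\ep$ this gives $|\int E(\ep r)\psi(r)\,dr|\ge1/2$. So $E\not\equiv0$. By \eqref{span}, each quotient $P_j/m$ has a limit $\ell_j$ at $\om_0$, and some $\ell_i$ is non-zero.

\emph{Step 3: that harmonic is locally $P$ times a unit.} We use lowest order Taylor terms, as in \cite{LM}. Near $\om_0$ we have $|m|\le C|P_i|$, so \eqref{dom} gives $|Q_j|\le C_j|Q_i|$ for all $j$. By homogeneity this holds in a ball of $\Rn$ centered at $\om_0$, the same for all $j$. The zeros of $Q_i$ in this ball lie in $Z$, so $Q_i$ does not change sign there.

The lowest order term of the Taylor expansion of $Q_i$ at $\om_0$ then does not change sign either. It divides the lowest order term of $P_i=PQ_i$, which is a homogeneous harmonic polynomial. By Lemma \ref{bc} it is constant, that is, $Q_i(\om_0)\ne0$.

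Thus $m/P=Q_i\,m/P_i$ has the non-zero limit $Q_i(\om_0)/\ell_i$ at $\om_0$. Since $\om_0$ is arbitrary, (iii) is proved.

\medskip
It remains to consider \eqref{M1}, under the smoothness hypothesis of the theorem. If it holds, so do (i) and (iii), and the kernel $b$ of Section \ref{spoint} is available. Apply \eqref{M1} at the origin to the functions $f_k$ in \eqref{appr}. In the limit, $|b*g(0)|\le CMg(0)$ for all Schwartz functions $g$. Let $g$ run through an approximate identity centered at $-y$. We get $|b(y)|\le C|y|^{-n}$ for almost every $y$. By \eqref{bsize} this forces $\Lambda\equiv0$, and \eqref{Lam} finishes the proof. \qed

\section{Failure of the estimates, and a kernel that is not even}\label{sfail}

Write $x=(x',x_n)$. Let $P=\re(x_1+ix_2)^\nu$ if $n\ge3$, and $P=x_1$ if $n=2$. In both cases $P$ depends only on $x'$, and its largest order of vanishing on $S$ is $\nu$. We consider kernels
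$$
\Omega(x)=P(x')\bigl(1+\lambda g(x_n)\bigr),\qquad x\in S,
$$
with $g$ even and $\lambda\ne0$ small. They have the parity of $\nu$.

The products of $P(x')$ with the Gegenbauer polynomials $C_k^{\nu+n/2-1}(x_n)$ are spherical harmonics of degree $\nu+k$. Expanding $g$ in these polynomials, we see that $P$ divides every $P_j$ and that $P_\nu$ is a non-zero multiple of $P$. So $P$ is the greatest common divisor, and the kernel has order $\nu$. We also see that on $S$
$$
m(\om)=P(\om')\bigl(\gamma_\nu+\lambda\tilde g(\om_n)\bigr),
$$
where $P\tilde g$ is the multiplier of the kernel $Pg$. If $\tilde g$ is continuous on $[-1,1]$, then (iii) holds for small $\lambda$.

In both constructions $g$ is smooth near $0$. By \eqref{mform}, $m$ is then smooth near the poles $\pm e_n$.

\subsection{Proof of Theorem \ref{T3} a)}

Take $g(x_n)=(1-x_n^2)^{-\alpha/2}=|x'|^{-\alpha}$, with $0<\alpha<1$. This includes \eqref{ex2}. Near the poles, $Pg$ is homogeneous of degree $\nu-\alpha$ in the $n-1$ variables $x'$. Hence $\Omega\in C^{\nu-\alpha}$, and $\Omega\in H^s$ for $s<\nu-\alpha+(n-1)/2$. A small $\alpha$ gives the required smoothness. By Lemma \ref{hold}, $\tilde g$ is continuous. So (iii) holds, and Theorem \ref{T2} gives \eqref{L2}.

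Consider the function
$$
D(y)=P(y')|y'|^{-\alpha}\chi_{\{2y_n>-|y'|^2\}} .
$$
It is not a polynomial in $y_n$, so its Fourier transform is not supported in $\{\eta_n=0\}$. We can therefore choose $\phi$ with $\hat\phi\in C_c^\infty(\{\eta_n\ne0\})$ and $\int D\phi\ne0$. For small $\delta>0$ put
$$
f(x)=\phi\bigl(x'/\delta,\,(x_n-1)/\delta^2\bigr).
$$
We have $|K(x)|\le C|x'|^{\nu-\alpha}$ for $|x|>1$. The substitution $x=(\delta y',1+\delta^2y_n)$ and dominated convergence give
\begin{equation}\label{low}
\lim_{\delta\to0}\delta^{\alpha-\nu-n-1}\,T^1f(0)=(-1)^\nu\lambda\int D\phi\ne0 .
\end{equation}

In the variables $y$, the operator $T$ acts on $\phi$ with the multiplier $m(\delta\eta',\eta_n)$. Near the $\xi_n$-axis $m$ is smooth, and it vanishes to order $\nu$ on the axis. Hence $\delta^{-\nu}m(\delta\eta',\eta_n)\hat\phi(\eta)$ stays bounded in $C_c^\infty$ as $\delta\to0$. So for every $L$
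$$
|Tf(x)|\le C_L\,\delta^\nu\bigl(1+|x'|/\delta+|x_n-1|/\delta^2\bigr)^{-L}.
$$
In particular $\|Tf\|_q\le C\delta^{\nu+(n+1)/q}$, and $|Tf|\le C_L\delta^L$ for $|x|<1/2$. For $q>1$ it follows that
$$
M^k(Tf)(0)\le CM(|Tf|^q)(0)^{1/q}\le C\delta^{\nu+(n+1)/q}.
$$
Choose $q$ with $(n+1)(1-1/q)<\alpha$. By \eqref{low}, $|T^1f(0)|/M^k(Tf)(0)\to\infty$ as $\delta\to0$. \qed

\subsection{Proof of Theorem \ref{T3} b)}

Here $\nu\ge2$ and $n\ge3$. Fix $s<s_1<\nu-1$. Take an even smooth function $\chi\ge0$, not identically zero, supported in $1/3<|t|<2/3$. Put
$$
G_0(t)=(1-t^2)_+^{\nu+(n-3)/2},\qquad G_1(t)=\chi(t)\sum_{k\ge1}2^{-ks_1}\cos(2^kt),\qquad g=G_1/G_0 .
$$
Then $\Omega\in C^s$.

The function $\tilde g$ is continuous on $(-1,1)$ because $m$ is continuous. To treat the endpoints, consider the integral
$$
\int_{S^{n-2}}m\bigl(uy,\pm\sqrt{1-u^2}\bigr)P(y)\,d\sigma(y).
$$
It is a smooth function of $u$ near $0$. It is $O(u^\nu)$, because $P$ is orthogonal to polynomials of lower degree. It also equals a non-zero constant times $u^\nu(\gamma_\nu+\lambda\tilde g(\pm\sqrt{1-u^2}))$. So $\tilde g$ is continuous at $\pm1$, and (iii) holds.

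Suppose that \eqref{L2} holds. By \eqref{hm} and \eqref{hF},
$$
\Bigl|\int_R^{R+1}F(r,\om)\frac{dr}r\Bigr|\le C|P(\om')|,\qquad R\ge1 .
$$
By Funk--Hecke, $\int_{S^{n-2}}P(y)e^{-iy\cdot\zeta}d\sigma(y)=c_0P(\zeta)(1+O(|\zeta|^2))$ with $c_0\ne0$. Writing $\theta=(\sqrt{1-t^2}\,y,t)$ in the definition of $F$, we deduce that, locally uniformly in $r$,
$$
\lim_{\om\to e_n}\frac{F(r,\om)}{P(\om')}=c_0\,r^\nu\bigl(\widehat{G_0}(r)+\lambda\widehat{G_1}(r)\bigr).
$$
Since $\widehat{G_0}(r)=O(r^{-\nu})$, the integrals $\int_R^{R+1}r^{\nu-1}\widehat{G_1}(r)\,dr$ must be bounded.

However, $\hat\chi>0$ on $[0,1]$ and $\hat\chi$ decays rapidly. So for large $k$ we have $\widehat{G_1}\ge c2^{-ks_1}$ on $[2^k,2^k+1]$. For $R=2^k$ the integral is then at least $c2^{k(\nu-1-s_1)}$, which is a contradiction. \qed

\subsection{A kernel that satisfies \eqref{M1} and is not even}\label{seven}

Let $n=2$ and use the angle $\varphi$ as the variable on the circle. Consider the $\pi$-periodic measure $\delta_{\pi/4}+\delta_{-\pi/4}-2\delta_0$. Formula \eqref{mform} assigns to it the function
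$$
2\log\frac{2\cos^2\varphi}{|\cos2\varphi|},
$$
which vanishes and changes sign only at $\pm\pi/3$ modulo $\pi$. Let $\Omega_e$ be the convolution of this measure with a non-negative smooth bump supported in $(-\delta,\delta)$. Its multiplier is real, and has no zeros outside the closed $\delta$-neighborhood $I$ of those points.

Choose a smooth real function $u$ with $u(\varphi+\pi)=-u(\varphi)$, with no zeros on $I$, and supported within distance $\delta$ of $I$. By \eqref{mform}, the odd kernel $\Omega_o(\varphi)=u'(\varphi-\pi/2)$ has multiplier $-2\pi iu$.

The multiplier $m$ of $\Omega=\Omega_e+\Omega_o$ therefore has no zeros. Since $m/P$ is continuous by Lemma \ref{hold}, (iii) holds. Modulo $\pi$, $\Omega$ is supported near $0$, $\pm\pi/4$ and $\pm\pi/6$, while $\im m$ is supported near $\pm\pi/3$. For small $\delta$ we get $\Omega\im m\equiv0$, and Theorem \ref{T1} gives $T^*f\le CM(Tf)$.

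\begin{thebibliography}{MOPV}

\bibitem[B]{B} A. Bosch-Cam\'os, \emph{Controlant la integral singular maximal}, Ph.D. thesis, Universitat Aut\`onoma de Barcelona, 2015.

\bibitem[BMO]{BMO} A. Bosch-Cam\'os, J. Mateu and J. Orobitg, \emph{$L^p$ estimates for the maximal singular integral in terms of the singular integral}, J. Anal. Math. 126 (2015), 287--306.

\bibitem[BC]{BC} M. Brelot and G. Choquet, \emph{Polyn\^omes harmoniques et polyharmoniques}, Second colloque sur les \'equations aux d\'eriv\'ees partielles (Bruxelles, 1954), 45--66.

\bibitem[CM]{CM} M. Cowling and G. Mauceri, \emph{On maximal functions}, Rend. Sem. Mat. Fis. Milano 49 (1979), 79--87.

\bibitem[DX]{DX} F. Dai and Y. Xu, \emph{Approximation Theory and Harmonic Analysis on Spheres and Balls}, Springer, 2013.

\bibitem[KK]{KK} M. Kucharski and M. Kwa\'snicki, \emph{Shorter proof of dimension-free $L^p$ estimates for maximal Riesz transforms}, arXiv:2609.11537.

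\bibitem[LM]{LM} A. Logunov and E. Malinnikova, \emph{On ratios of harmonic functions}, Adv. Math. 274 (2015), 241--262.

\bibitem[Ma]{Ma} B. Malgrange, \emph{Ideals of Differentiable Functions}, Oxford University Press, 1966.

\bibitem[MOPV]{MOPV} J. Mateu, J. Orobitg, C. P\'erez and J. Verdera, \emph{New estimates for the maximal singular integral}, Int. Math. Res. Not. (2010), 3658--3722; arXiv:0904.3379.

\bibitem[MOV]{MOV} J. Mateu, J. Orobitg and J. Verdera, \emph{Estimates for the maximal singular integral in terms of the singular integral: the case of even kernels}, Ann. of Math. 174 (2011), 1429--1483.

\bibitem[MV]{MV} J. Mateu and J. Verdera, \emph{$L^p$ and weak $L^1$ estimates for the maximal Riesz transform and the maximal Beurling transform}, Math. Res. Lett. 13 (2006), 957--966.

\bibitem[R]{RdF} J. L. Rubio de Francia, \emph{Maximal functions and Fourier transforms}, Duke Math. J. 53 (1986), 395--404.

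\bibitem[St]{St} E. M. Stein, \emph{Singular Integrals and Differentiability Properties of Functions}, Princeton University Press, 1970.

\bibitem[V]{V} J. Verdera, \emph{The maximal singular integral: estimates in terms of the singular integral}, arXiv:1207.2407.

\end{thebibliography}

\end{document}
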